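\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}

\begin{document}

\title{Exact bounds for directed graphs without rainbow stars}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider $c$ directed graphs on the same $n$ vertices with no rainbow copy of the star whose center has indegree $p\geq1$ and outdegree $q\geq1$. Gerbner, Grzesik, Palmer and Prorok found, up to $o(n^2)$, the largest possible sum and the largest possible minimum of the numbers of edges. We determine the sum exactly for all $n$, $c$, $p$ and $q$. For the minimum we reduce the error to $O(1)$ in all cases and show that the remaining term is eventually periodic and computable. When $c\geq\max\{4(p+q),2pq\}$, we give an explicit formula for the minimum for all large $n$.
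\end{abstract}

\section{Introduction}

The Tur\'an problem asks how many edges a graph on $n$ vertices can have without containing a given graph $F$. In its rainbow version the host graph is replaced by a collection $G_1,\ldots,G_c$ of graphs on one vertex set. The edges of $G_i$ are said to have color $i$, and a copy of $F$ is \emph{rainbow} if its edges can be taken from pairwise different graphs.

The size of a collection is usually measured by $\sum_i e(G_i)$, as in the work of Keevash, Saks, Sudakov and Verstra\"ete~\cite{KSSV04}, or by $\min_i e(G_i)$, as in \cite{ADGMS20,BG22}. For trees, Im, Kim, Lee and Seo~\cite{IKLS23} reduced the asymptotics of the minimum to polynomial optimization. Antoniuk, Grzesik, Prorok and Ruci\'nski~\cite{AGPR26} recently determined the sum for paths with three and four edges when $c\leq n-1$.

We work with directed graphs, which have no loops but may have two opposite edges between a pair of vertices. Rainbow triangles were studied in this setting by Babi\'nski, Grzesik and Prorok~\cite{BGP23}, and rainbow stars by Gerbner, Grzesik, Palmer and Prorok~\cite{GGPP24}. Write $S_{p,q}$ for the star with $p$ edges directed to its center and $q$ edges directed away from it. For fixed $p,q\geq1$ and $c$, the main results of \cite{GGPP24} (Theorems~3 and~4 there) give the optimal bounds for the sum and for the minimum up to an error $o(n^2)$, which comes from a removal lemma. Among these stars, exact bounds are obtained there only for $S_{1,1}$. Our aim is to remove the error term.

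Reversing all edges exchanges $p$ and $q$, so we assume $q\geq p\geq1$. If $c<p+q$ or $n\leq p+q$, then all graphs can be complete, and we disregard these cases. Throughout the paper
\[k=p+q,\qquad P=p-1,\qquad Q=q-1,\qquad K=k-1,\qquad x^+=\max\{x,0\}.\]

In Section~\ref{sec:sum} we solve the problem for the sum for every $n$ and every $c$ (Theorem~\ref{thm:sum}). Five constructions are needed, two of which are those of \cite{GGPP24}. In Section~\ref{sec:min} we prove that, for all $p$, $q$ and $c$, the optimal bound for the minimum is eventually a quadratic polynomial in $n$ with periodic coefficients. We identify its linear term and show that the constant term is computable (Theorem~\ref{thm:min}). In Section~\ref{sec:many} we find the constant term explicitly for $c\geq\max\{4(p+q),2pq\}$ (Theorem~\ref{thm:many}). This leaves, for each star, finitely many values of $c$ for which the constant term can be computed but for which we have no general closed formula.

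\section{The sum of the numbers of edges}\label{sec:sum}

In this section $n$ is not assumed to be large, and $c$ may depend on $n$.

\begin{theorem}\label{thm:sum}
For integers $q\geq p\geq1$, $c\geq p+q$ and $n>p+q$, the largest value of $\sum_{i=1}^c e(G_i)$ over collections of directed graphs $G_1,\ldots,G_c$ on $n$ common vertices with no rainbow $S_{p,q}$ is $\max\{M_1,\ldots,M_5\}$, where
\begin{align*}
M_1&=(p+q-1)n(n-1),\\
M_2&=2c\left\lfloor (p+q-1)n/2\right\rfloor,\\
M_3&=(p-1)n(n-1)+\max_{a\in\{0,\ldots,n\}}\big((q-p)a(a-1)+(c-p+1)a(n-a)\big),\\
M_4&=(p-1)n(n-1)+(c-p+1)\left\lfloor (n+q-p)^2/4\right\rfloor,\\
M_5&=c(p-1)n+c\left\lfloor (n+q-p)^2/4\right\rfloor.
\end{align*}
\end{theorem}

\begin{proof}
We begin with the constructions. For $M_1$ take $K$ complete directed graphs and leave the others empty. For $M_2$ take an undirected graph with maximum degree $K$ and $\lfloor Kn/2\rfloor$ edges, and use each of its edges in both directions and in all colors.

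In the other three constructions the vertex set is split into sets $A$ and $C$, and all edges from $C$ to $A$ are present in all colors. For $M_3$ let $|A|=a$, make $P$ colors complete, and put all edges inside $A$ in $q-p$ further colors. For $M_4$ and $M_5$ let $|A|=\lceil(n+q-p)/2\rceil$, so that $|A|\geq q$ and $|C|\geq p$. For $M_4$ make $P$ colors complete, and give each vertex of $A$ a set of $q-p$ outneighbors in $A$ joined to it in all colors. For $M_5$ give each vertex of $A$ a set of $Q$ outneighbors in $A$, and each vertex of $C$ a set of $P$ inneighbors in $C$, again in all colors. In each case no vertex of $A$ is the center of a rainbow $S_{0,q}$ and no vertex of $C$ is the center of a rainbow $S_{p,0}$. The constructions for $M_1$ and $M_3$ are from \cite{GGPP24}. The number $M_5/c$ is the Tur\'an number of $S_{p,q}$ among oriented graphs for large $n$, found by Gerbner, Hu and Sun~\cite{GHS26}.

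\medskip
For the upper bound, take a collection on a set $V$ of $n$ vertices with no rainbow $S_{p,q}$. Replacing two graphs by their union and their intersection keeps the sum and creates no rainbow copy. Hence, as in \cite{KSSV04}, we may assume $G_1\supseteq\cdots\supseteq G_c$. Let $m(uv)$ be the number of graphs containing the edge from $u$ to $v$.

A \emph{fan} at $v$ is a star with center $v$ and $k$ distinct leaves, whose edges are directed arbitrarily and labeled $1,\ldots,k$ so that the edge $e$ with label $i$ has $m(e)\geq i$. A fan is rainbow, so it never has exactly $q$ outgoing edges.

\begin{claim}\label{cl:interval}
For each $v$, either all fans at $v$ have at most $Q$ outgoing edges, or all of them have at most $P$ incoming edges.
\end{claim}

\begin{proof}
Let $F,F'$ be different fans at $v$, and let $j$ be the largest label at which they have different edges, say $e$ in $F$ and $e'$ in $F'$. If the leaf of $e'$ lies on no edge of $F$ other than $e$, replace $e$ by $e'$. Otherwise it lies on an edge of $F$ with a label $i<j$. In that case delete this edge, give $e$ the label $i$, and add $e'$ with label $j$. We obtain a fan that agrees with $F'$ on the labels $j,\ldots,k$, and the number of outgoing edges changes by at most one. Repeating this transforms $F$ into $F'$, and the number of outgoing edges cannot pass through $q$.
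\end{proof}

Let $B_0$ be the set of vertices with no fan. Split the other vertices into $A_0$ and $C_0$ according to whether the first or the second alternative of Claim~\ref{cl:interval} holds. A vertex of $A_0$ may still be the center of a rainbow $S_{0,q}$. The next claim shows that its surplus of outgoing edges is paid for by missing incoming edges.

\begin{claim}\label{cl:local}
Let $v\in A_0$, and suppose that some fan at $v$ has all its incoming edges starting in a set $U\subseteq V\setminus\{v\}$. Then there are $s\in\{0,\ldots,Q\}$ and integers $\varepsilon_v(u)\geq0$, for $u\in U$, such that
\[\sum_{u\neq v}(m(vu)-s)^+\leq(Q-s)(c-s)+\sum_{u\in U}\varepsilon_v(u),\qquad \varepsilon_v(u)\leq\min\{p,(k-m(uv))^+\}.\]
In addition, $\sum_u\varepsilon_v(u)\leq\binom{p+1}{2}$, and $\varepsilon_v(u)=0$ whenever $m(uv)=0$.
\end{claim}

\begin{proof}
Among the fans at $v$ whose incoming edges start in $U$, choose one with the most outgoing edges. Subject to this, let the least label $s+1$ of an incoming edge be as small as possible. Then $s\leq Q$. Let $u_i$ be the leaf with label $i$, and let $J=\{s+1,\ldots,k\}$.

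If $m(vu)>s$, then $u=u_i$ for some $i\in J$. Indeed, if $u$ were not a leaf, we could replace the edge with label $s+1$ by $vu$. If $u=u_i$ with $i\leq s$, we could exchange the labels $i$ and $s+1$. So the sum to be bounded is the number of pairs $(i,j)$ with $i\in J$ and $s<j\leq m(vu_i)$. Call these pairs \emph{present}.

If the edge with label $i$ is incoming, then $m(vu_i)<i$, since otherwise we could reverse it. At most $Q-s$ labels in $J$ belong to outgoing edges, so at most $(Q-s)(c-k)$ present pairs have $j>k$.

Fix a set $L\subseteq J$ of $p+1$ labels of incoming edges, and note that $|J\setminus L|=Q-s$. For $i\in L$ and $j\in J\setminus\{i\}$, the pairs $(i,j)$ and $(j,i)$ are not both present. Otherwise we could use $vu_i$ with label $j$ and $vu_j$ with label $i$, and gain an outgoing edge. Hence the number of present pairs outside $L\times L$ is at most
\[(Q-s)(c-k)+(Q-s)^2+(Q-s)(p+1)=(Q-s)(c-s),\]
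and at most $\binom{p+1}2$ present pairs lie in $L\times L$.

For $j\in L$ let $\varepsilon_v(u_j)$ be the number of $i\in L$ for which $(i,j)$ is present, and let $\varepsilon_v$ vanish elsewhere. Every such $i$ differs from $j$, so $\varepsilon_v(u_j)\leq p$. It also satisfies $i>m(u_jv)$, as otherwise $vu_i$ with label $j$ and $u_jv$ with label $i$ would gain an outgoing edge. Thus $\varepsilon_v(u_j)\leq(k-m(u_jv))^+$.
\end{proof}

This argument did not use $p\leq q$. So Claim~\ref{cl:local} also applies to the vertices of $C_0$, with all directions reversed and with $p$ and $q$ exchanged.

Start with $A=A_0$ and $C=C_0$. As long as possible, remove from $A$ a vertex that has no fan with all incoming edges starting in the current set $C$, or remove from $C$ a vertex that has no fan with all outgoing edges ending in the current set $A$. From now on $A$ and $C$ denote the final sets, $\alpha=|A|$, $\gamma=|C|$ and $B=V\setminus(A\cup C)$. Either $\alpha=\gamma=0$, or $\alpha\geq q+1$ and $\gamma\geq p+1$.

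Order $V$ by listing $B_0$ first, then the removed vertices in the order of removal, and finally $A\cup C$. For $x\in B$ and a later vertex $y$, \emph{charge} each edge between $x$ and $y$ to its head if $y\in C_0$, and to its tail otherwise. For $x\in B$ and any $y\neq x$, let $m_x(y)$ be the number of edges between $x$ and $y$ charged to $x$. It equals $m(xy)$ or $m(yx)$.

The edges charged to a vertex $x\in B$ contain no fan at $x$. This is clear for $x\in B_0$. If $x$ was removed from $A$, then every incoming edge charged to $x$ starts at a vertex that was in $C$ at that moment. The remaining case is symmetric. Consequently, there is $i_x\in\{0,\ldots,K\}$ such that at most $K-i_x$ of the numbers $m_x(y)$ exceed $i_x$, since otherwise we could greedily choose leaves for the labels $k,k-1,\ldots,1$. Writing $N=\max\{c,n-1\}$, we get
\begin{equation}\label{eq:load}
\sum_{y\neq x}m_x(y)\leq(K-i_x)c+i_x(n-1)\leq KN .
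\end{equation}

\medskip\noindent\textbf{Case 1: $\alpha\geq q+1$ and $\gamma\geq p+1$.}
Apply Claim~\ref{cl:local} to each $v\in A$ with $U=C$, obtaining $s_v\leq Q$ and $\varepsilon_v$. Apply its reversed form to each $u\in C$ with $U=A$, obtaining $t_u\leq P$ and $\varepsilon_u$. For such $v$ and $u$ we have
\begin{gather}
m(vu)\leq\min\{s_v,t_u\}+(m(vu)-s_v)^++(m(vu)-t_u)^+,\label{eq:back}\\
m(uv)+\varepsilon_v(u)+\varepsilon_u(v)\leq c':=\max\{c,k+p\}.\label{eq:forward}
\end{gather}
To see \eqref{eq:forward}, note that both $\varepsilon$-terms vanish if $m(uv)\geq k$. Otherwise $m(uv)+\varepsilon_u(v)\leq k$ and $\varepsilon_v(u)\leq p$.

An edge not charged to a vertex of $B$ goes from $A$ to $A\cup B$, or from $B\cup C$ to $C$, or joins $A$ and $C$. Count the edges of the first kind at their tails, using $m\leq s_v+(m-s_v)^+$, and those of the second kind at their heads in the same way. By \eqref{eq:load}--\eqref{eq:forward} and Claim~\ref{cl:local},
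\begin{align*}
\sum_i e(G_i)\leq{}&KN|B|+\sum_{v\in A}\big(s_v(n-1-\gamma)+(Q-s_v)(c-s_v)\big)\\
&+\sum_{u\in C}\big(t_u(n-1-\alpha)+(P-t_u)(c-t_u)\big)+\sum_{v\in A,\,u\in C}\big(c'+\min\{s_v,t_u\}\big).
\end{align*}
Put $\Phi(s)=s(n-1)+(Q-s)(c-s)$ and $\Psi(t)=t(n-1)+(P-t)(c-t)$. The right-hand side above is the average of $E(s_v,t_u)$ over $A\times C$, where
\[E(s,t)=KN(n-\alpha-\gamma)+\alpha\Phi(s)+\gamma\Psi(t)+\alpha\gamma\big(c'-\max\{s,t\}\big).\]
It suffices to bound $E$ on the rectangle $[0,Q]\times[0,P]$. There $\Phi\leq QN$ and $\Psi\leq PN$, so
\begin{equation}\label{eq:crude}
E(s,t)\leq KNn-N(p\alpha+q\gamma)+c'\alpha\gamma .
\end{equation}

Suppose first that $c<k+p$. As $\alpha,\gamma\geq2$ and $q\geq p$,
\[(n-1)(p\alpha+q\gamma)\geq(\alpha+\gamma-1)(p\alpha+q\gamma)=k\alpha\gamma+p\alpha(\alpha-1)+q\gamma(\gamma-1)\geq(k+p)\alpha\gamma.\]
For $c\leq n-1$, inequality \eqref{eq:crude} now gives $E\leq M_1$. For $c\geq n$ we have $c(p\alpha+q\gamma-1)\geq(\alpha+\gamma-1)(p\alpha+q\gamma)$, so it gives $E\leq c(Kn-1)\leq M_2$.

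Now let $c\geq k+p$, so that $c'=c$. If $c\geq n$, then \eqref{eq:crude} yields
\[E\leq c\big(Kn+(\alpha-q)(\gamma-p)-pq\big)\leq c\big(Kn+\lfloor(n-k)^2/4\rfloor-pq\big)=M_5.\]
Assume then that $c\leq n-1$. The expression $E$ is affine in $\alpha$ and is at most $M_1$ for $\alpha=0$, so it remains to bound it for $\alpha=n-\gamma$. It is convex in $(s,t)$ on each side of the line $s=t$. Hence its maximum is attained at $(0,0)$, $(P,P)$, $(Q,P)$, $(Q,0)$ or $(0,P)$. We have
\begin{align*}
E(0,0)&=cPn+c\alpha(\gamma+q-p)\leq M_5,\\
E(P,P)&=Pn(n-1)+(c-P)\alpha(\gamma+q-p)\leq M_4,\\
E(Q,0)\leq E(Q,P)&=Pn(n-1)+(q-p)\alpha(\alpha-1)+(c-P)\alpha\gamma\leq M_3.
\end{align*}
Finally,
\[E(0,P)-E(0,0)=P\gamma(n-1-c-\alpha),\qquad E(0,P)-E(P,P)=P\alpha\big(q-p-(n-1-c)\big).\]
We are done unless both differences are positive. But then $\alpha<q$, and
\[E(0,P)\leq(n-1)(Q\alpha+P\gamma+q\gamma)\leq M_1.\]

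\medskip\noindent\textbf{Case 2: $B=V$.}
By \eqref{eq:load} there are at most $KNn$ edges. This number is $M_1$ or $M_2$ unless $c\geq n$ and $Kn$ is odd, which we now assume. Put $\lambda(x)=Kc-\sum_y m_x(y)\geq0$. We need to show that $\sum_x\lambda(x)\geq c$. Observe that
\begin{equation}\label{eq:loss}
\lambda(x)\geq1\quad\text{whenever } 0<m_x(y)<c\text{ for some }y.
\end{equation}
For $i_x\geq1$ this follows from \eqref{eq:load}, and for $i_x=0$ it holds because at most $K$ of the numbers $m_x(y)$ are nonzero.

Suppose that $V\neq B_0$, and let $v$ be the last vertex in the order. We treat $v\in A_0$, the case $v\in C_0$ being symmetric. All edges incident to $v$ are charged to their tails. Claim~\ref{cl:local} with $U=V\setminus\{v\}$ and the bound $\Phi\leq Qc$ give $\lambda(v)\geq pc-\sum_u\varepsilon_v(u)$. If $p\geq2$, this is at least $pc-\binom{p+1}2\geq c$, because $c\geq p+2$. If $p=1$, then either $\lambda(v)\geq c$, or $\lambda(v)=c-1$ and $\varepsilon_v(u)=1$ for some $u$. In the latter case $0<m(uv)<k$, so $\lambda(u)\geq1$ by \eqref{eq:loss}.

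Suppose finally that $V=B_0$. Replacing both $m(xy)$ and $m(yx)$ by their maximum creates no fan, so we may assume that $m$ is symmetric. If all $i_x$ are zero, then every vertex has at most $K$ neighbors. Since $Kn$ is odd, some vertex $x$ has fewer, and $\lambda(x)\geq c$. Otherwise take $v$ with $i_v\geq1$, and let $d$ be the number of vertices $u$ with $1\leq m(vu)\leq i_v$. Then $\lambda(v)\geq i_v(c-d)\geq c-d$, and each of these $d$ vertices has $\lambda(u)\geq1$ by \eqref{eq:loss}.
\end{proof}

None of the five terms can be omitted. For fixed $q>p\geq2$ and large $n$, the maximum passes from $M_1$ to $M_3$ at the threshold $c\approx p+2q-1+2\sqrt{pq}$ of \cite{GGPP24}, then to $M_4$ at $c\approx n/2$, and to $M_5$ at $c\approx3n/4$. The term $M_2$ is the largest for $p=q=2$ and $n=c=5$.

For $c\geq n$ the proof gives the bound $\max\{M_2,M_5\}$, which is attained by $c$ equal graphs. So in this range the optimal bound for $\min_i e(G_i)$ is exactly $\max\{M_2,M_5\}/c$.

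\section{The minimum for any number of colors}\label{sec:min}

Fix $q\geq p\geq1$ and $c\geq k$. Let $f(n)$ be the largest value of $\min_i e(G_i)$ over collections of $c$ directed graphs on $n$ vertices with no rainbow $S_{p,q}$, and call a collection attaining it \emph{extremal}. All implicit constants below depend only on $p$, $q$, $c$, and can be computed from them.

We first describe the constructions and weights of \cite{GGPP24} in a form suited to exact counting. A \emph{profile} is a pair $(O,I)$ of subsets of $[c]$ of one of three kinds:
\[\text{A: } |O|=Q,\ I=[c];\qquad \text{B: } O=I,\ |O|=K;\qquad \text{C: } O=[c],\ |I|=P.\]
Suppose that each vertex $v$ is given a pair $(O(v),I(v))$ of sets of colors, not necessarily a profile. An edge $uv$ in color $i$ is \emph{canonical} if $i\in O(u)\cap I(v)$. Let $x_i$, $y_i$ and $z_i$ count the vertices $v$ with $i\in O(v)$, $i\in I(v)$ and $i\in O(v)\cap I(v)$, respectively. There are $x_iy_i-z_i$ possible canonical edges in color $i$.

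If all pairs are profiles, these edges form a \emph{canonical collection}, which has no rainbow $S_{p,q}$. Let $\alpha,\beta,\gamma$ be the numbers of vertices of the three kinds, and let $\alpha_i,\beta_i,\gamma_i$ count those among them with $i\in O\cap I$. Then
\[x_i=\alpha_i+\beta_i+\gamma,\qquad y_i=\alpha+\beta_i+\gamma_i,\qquad z_i=\alpha_i+\beta_i+\gamma_i,\]
and
\begin{equation}\label{eq:IP}
\begin{gathered}
\alpha+\beta+\gamma=n,\qquad \sum_i\alpha_i=Q\alpha,\qquad\sum_i\beta_i=K\beta,\qquad\sum_i\gamma_i=P\gamma,\\
0\leq\alpha_i\leq\alpha,\qquad0\leq\beta_i\leq\beta,\qquad0\leq\gamma_i\leq\gamma.
\end{gathered}
\end{equation}
Every integer solution of \eqref{eq:IP} arises in this way. Indeed, list each color $i$ consecutively $\alpha_i$ times, deal the list cyclically to $\alpha$ vertices, and do the same for the other two kinds.

The thresholds of \cite{GGPP24} are
\[t_1=K+p,\qquad t_2=\frac{QK}{Q-p},\qquad t_3=K+\sqrt{pq},\qquad t_4=Q+\sqrt{Q(q-p)},\]
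with $t_2=\infty$ if $Q\leq p$. It is shown there that $t_1\leq\min\{t_2,t_3\}$ and that $t_3$ lies between $t_2$ and $t_4$. Also, for finite $t_2$, each of $t_2=t_3$ and $t_2=t_4$ is equivalent to $pK^2=q(Q-p)^2$. So every $c$ lies in exactly one of the following ranges.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c}
&\text{range}&\mu:\nu&\text{tight kinds}&\theta\\\hline
\text{I}&c<t_1&1:1&\text{B}&0\\
\text{II}&t_1\leq c\leq t_2,\ c<t_3&(c-K):p&\text{A, B}&\frac{K(c-t_1)}{2p(c-K)}\\
\text{III}&t_2<c<t_4&c:Q&\text{A}&1\\
\text{IV}&c\geq\max\{t_3,t_4\}&(c-P):(c-Q)&\text{A, C (and B if $c=t_3$)}&\frac{c^2-2cP+PQ}{2(c-P)(c-Q)}
\end{array}
\]
Let $\mu,\nu$ be the coprime positive integers with the given ratio. The \emph{weight} of a pair $(O,I)$ is $\mu|O|+\nu|I|$. The largest weight of a profile is
\[W=\max\{\mu Q+\nu c,\ (\mu+\nu)K,\ \mu c+\nu P\},\]
and a profile of weight $W$ is \emph{tight}. Comparing the three numbers gives the tight kinds listed in the table. Put
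\[\xi=\frac{W}{2c\mu},\qquad\eta=\frac{W}{2c\nu},\qquad
\sigma=\begin{cases}\xi&\text{in ranges I--III},\\ \xi+\eta-1&\text{in range IV}.\end{cases}\]
In this notation, Theorem~4 of \cite{GGPP24} states that $f(n)=\xi\eta n^2+o(n^2)$.

The number $\theta\in[0,1]$ is the proportion of vertices of kind A in the corresponding construction. We have $c(\xi,\eta)=\theta(Q,c)+(1-\theta)(K,K)$ in ranges I--III, and $c(\xi,\eta)=\theta(Q,c)+(1-\theta)(c,P)$ in range IV. Let $T$ be the least positive integer for which $\theta T$ and $(1-\theta)T$ are both multiples of $c$. Taking these numbers of vertices of the two kinds and spreading the colors evenly, we obtain a \emph{block}: a set of $T$ vertices with tight profiles and $(x_i,y_i,z_i)=(\xi,\eta,\sigma)T$ for every $i$.

Finally, write $w_i=\mu x_i+\nu y_i$, and let $\ell(n)$ be the maximum of $\min_i w_i$ over the integer solutions of \eqref{eq:IP}. This is an integer linear program with $3c+3$ variables.

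\begin{theorem}\label{thm:min}
For integers $q\geq p\geq1$ and $c\geq p+q$, one can compute an integer $n_0$ and rational numbers $\kappa_0,\ldots,\kappa_{T-1}$ such that for all $n\geq n_0$,
\[f(n)=\frac{\ell(n)^2}{4\mu\nu}-\sigma n+\kappa_{n\bmod T}.\]
In addition, the following hold for $n\geq n_0$.
\begin{itemize}
\item[(a)] In all ranges $\ell(n+c)=\ell(n)+W$, and in ranges II and IV we have $\ell(n)=\lfloor Wn/c\rfloor$.
\item[(b)] If $\ell(n)=Wn/c$, in particular if $c$ divides $n$, then every extremal collection is contained in a canonical one.
\item[(c)] If $T$ divides $n$, then $f(n)=\xi\eta n^2-\sigma n$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $n$ be large. Put $F(n)=\ell(n)^2/(4\mu\nu)-\sigma n$ and $d_i=\mu x_i-\nu y_i$, so that
\begin{equation}\label{eq:square}
x_iy_i=\frac{w_i^2-d_i^2}{4\mu\nu}.
\end{equation}
Since $\sum_i w_i$ is the total weight of the vertices, $\ell(n)\leq Wn/c$. Equality holds when $c$ divides $n$, as we may use one tight kind and spread the colors evenly.

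We first prove (a), and show that $\ell(n)$ is attained by a canonical collection in which
\begin{equation}\label{eq:balanced}
(x_i,y_i,z_i)=(\xi,\eta,\sigma)n+O(1)
\end{equation}
for all $i$. As $\mu\xi=\nu\eta$, this and \eqref{eq:square} give the lower bound $f(n)\geq F(n)-O(1)$.

In ranges I and III only one kind is tight, and using this kind alone shows $\ell(n)\geq Wn/c-O(1)$. The other kinds have weight at most $W-1$. So an optimal solution has $O(1)$ vertices of the other kinds, and $w_i=Wn/c+O(1)$ for all $i$. It follows that $\beta_i=Kn/c+O(1)$ in range I and $\alpha_i=Qn/c+O(1)$ in range III, which gives \eqref{eq:balanced}. In range I we may now add $(c,K,\ldots,K)$ to $(\beta,\beta_1,\ldots,\beta_c)$, or subtract it, and keep a solution of \eqref{eq:IP}. In range III the same holds for $(c,Q,\ldots,Q)$ and $(\alpha,\alpha_1,\ldots,\alpha_c)$. This changes $n$ by $c$ and each $w_i$ by $W$, so $\ell(n+c)=\ell(n)+W$.

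In range IV with $P=0$, use kinds A and C, take $\alpha=\theta n+O(1)$ divisible by $c$, and spread the colors evenly. Then every $w_i$ equals $Wn/c$, and \eqref{eq:balanced} holds.

In the remaining cases $Q\geq1$. Use kinds A and B in range II, and kinds A and C in range IV. Choose $\alpha=\theta n+O(1)$ so that $\alpha$ and $n-\alpha$ exceed a large constant $H$. This determines $X=\sum_i x_i$ and $Y=\sum_i y_i$, and $\mu X+\nu Y=Wn$. Write $Wn$ as a sum of $c$ integers $w_i\in\{\lfloor Wn/c\rfloor,\lceil Wn/c\rceil\}$. As $\mu$ and $\nu$ are coprime, for $i<c$ there is an integer point $(x_i,y_i)$ on the line $\mu x+\nu y=w_i$ whose distance from $(X,Y)/c$ is bounded independently of $H$. The point $(x_c,y_c)=(X,Y)-\sum_{i<c}(x_i,y_i)$ then has the same properties. Set $\beta_i=y_i-\alpha$ and $\alpha_i=x_i-\beta_i$ in range II, and set $\alpha_i=x_i-\gamma$ and $\gamma_i=y_i-\alpha$ in range IV. These numbers have the sums required in \eqref{eq:IP}, and their deviations from their averages are bounded independently of $H$. So for large $H$ the inequalities in \eqref{eq:IP} hold as well. This proves (a) and \eqref{eq:balanced}.

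\medskip
For the upper bound, take an extremal collection. Let $O(v)$ and $I(v)$ be the sets of colors in which $v$ has outdegree, respectively indegree, at least $k$. If $|O(v)|\geq q$, $|I(v)|\geq p$ and $|O(v)\cup I(v)|\geq k$, we can choose $q$ colors from $O(v)$ and $p$ other colors from $I(v)$, and find a rainbow $S_{p,q}$ greedily. Hence $(O(v),I(v))$ is contained in a profile. If it equals a profile, then all edges leaving $v$ have colors in $O(v)$ and all edges entering $v$ have colors in $I(v)$, since any other edge would extend greedily to a rainbow $S_{p,q}$.

Call $v$ \emph{exceptional} if its pair is not a tight profile, and let $b$ be the number of such vertices. By the previous paragraph, the number $h_i$ of noncanonical edges in color $i$ is at most $2Kb$. We have
\begin{equation}\label{eq:basic}
e(G_i)\leq x_iy_i-z_i+h_i,\qquad\sum_i w_i\leq Wn-b.
\end{equation}
The lower bound gives $x_iy_i\geq\xi\eta n^2-O(n)$, so $w_i\geq Wn/c-O(1)$ by \eqref{eq:square}. Therefore $b=O(1)$ and $w_i=Wn/c+O(1)$ for all $i$, and so $(x_i,y_i)=(\xi,\eta)n+O(1+|d_i|)$.

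In ranges I--III every tight profile has $O\subseteq I$, so $z_i\geq x_i-b$. In range IV we use $z_i\geq x_i+y_i-n$. In both cases $z_i\geq\sigma n-O(1+|d_i|)$, and
\[F(n)-O(1)\leq\frac{w_i^2-d_i^2}{4\mu\nu}-z_i\leq\frac{w_i^2}{4\mu\nu}-\sigma n-\frac{d_i^2}{4\mu\nu}+O(1+|d_i|).\]
The sum of the last two terms is bounded from above. As $n$ is large, it follows that
\begin{equation}\label{eq:level}
w_i\geq\ell(n)\quad\text{for all }i.
\end{equation}
Call a color \emph{poor} if equality holds. Enlarging all pairs to profiles shows that a poor color exists. For each poor color the displayed inequalities force $d_i=O(1)$, and then \eqref{eq:balanced}. By \eqref{eq:basic}, the difference $\kappa(n)=f(n)-F(n)$ is bounded.

If $\ell(n)=Wn/c$, then \eqref{eq:basic} and \eqref{eq:level} give $b=0$, which proves (b). If $T$ divides $n$, then moreover $(x_i,y_i)=(\xi n+\tau\nu,\eta n-\tau\mu)$ for an integer $\tau$ depending on $i$. Thus $x_iy_i=\xi\eta n^2-\tau^2\mu\nu$, while $z_i\geq\sigma n+\tau\nu$ in ranges I--III and $z_i\geq\sigma n+\tau(\nu-\mu)$ in range IV. In both cases $e(G_i)\leq\xi\eta n^2-\sigma n$. The canonical collection on a union of blocks attains this value, which proves (c).

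\medskip
It remains to show that $\kappa(n')\geq\kappa(n)$ for all large $n,n'$ with $n'\equiv n\pmod T$, since equality then follows by symmetry. Let $D$ consist of the exceptional vertices and the ends of the noncanonical edges, so $|D|=O(1)$. Keep $D$ with its pairs $(O,I)$ and its noncanonical edges. Replace the other vertices by any set of vertices with tight profiles, and insert all canonical edges.

The new collection has no rainbow $S_{p,q}$. A new vertex has only canonical edges, so it is not a center. Given a rainbow $S_{p,q}$ centered in $D$, we could keep its noncanonical edges and choose the other leaves greedily in the original collection, where the corresponding degrees are at least $k$.

Denote the parameters of the new collection by primes. We require $n'\equiv n\pmod T$ and
\begin{align*}
w_i'-Wn'/c&=w_i-Wn/c&&\text{for all }i,\\
x_i'-\xi n'=x_i-\xi n,\qquad z_i'-\sigma n'&=z_i-\sigma n&&\text{for all poor }i.
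\end{align*}
These are linear equations in nonnegative integers, namely $\lfloor n'/T\rfloor$ and the numbers of new vertices with each tight profile. After clearing denominators, all coefficients and right-hand sides are $O(1)$. The original collection provides a solution. By a theorem of Papadimitriou~\cite{Pap81}, if a system of $m$ linear equations in $t$ unknowns, with integer coefficients and right-hand sides of absolute value at most $a$, has a solution in nonnegative integers, then it has one with all entries at most $t(ma)^{2m+1}$. So our system has a solution with $n'=O(1)$. Adding blocks gives a solution for every larger $n'\equiv n\pmod T$, and these solutions satisfy \eqref{eq:balanced} in all colors.

By (a) we have $w_i'-\ell(n')=w_i-\ell(n)$. If $i$ is not poor, then $e(G_i')\geq F(n')+\Omega(n')$. If $i$ is poor, then $d_i'=d_i$ and $h_i'=h_i$, so \eqref{eq:square} and \eqref{eq:basic} give $e(G_i')-F(n')\geq e(G_i)-F(n)\geq\kappa(n)$. Hence $\kappa(n')\geq\kappa(n)$.

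All the thresholds on $n$ and $n'$ used above are computable. Once $n_0$ is known, the numbers $\kappa_0,\ldots,\kappa_{T-1}$ are obtained by evaluating $f(n)-F(n)$ for $n_0\leq n<n_0+T$.
\end{proof}

\section{The minimum for many colors}\label{sec:many}

We now evaluate the constant term. Let $c$ be in range IV and put $g=\gcd(c-P,c-Q)$, so that
\[\mu=\frac{c-P}{g}\geq\nu=\frac{c-Q}{g},\qquad W=\frac{c^2-PQ}{g}.\]
Write $Wn=c\ell+r$ with $0\leq r<c$, and let $j=\lfloor r/\nu\rfloor$. Let $\phi_1>\phi_2$ be the two largest values of
\[\phi(x,y)=(x-1)(y-1)+n-1\]
at integer points of the line $\mu x+\nu y=\ell$. As $\phi$ is strictly concave along this line, $\phi_1$ is attained at one or two integer points, which we call \emph{optimal}.

We say that $n$ is \emph{good} if there are integers $a,b\geq0$ with $a+b=j$ and $\rho:=r-\mu a-\nu b\geq0$ such that
\begin{itemize}
\item[(i)] $a$ is a sum of positive integers from $[Q-\rho,Q]$, and $b$ is a sum of positive integers from $[P-\rho,P]$, where repetitions and empty sums are allowed;
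\item[(ii)] if $\rho=0$, then there are optimal points $(x_1,y_1),\ldots,(x_c,y_c)$, not necessarily distinct, with $\sum_i x_i\equiv cn-a\pmod{c-Q}$.
\end{itemize}
For instance, $n$ is good whenever $r-j\nu\geq\max\{1,P-1\}$, as one sees by taking $a=0$.

\begin{theorem}\label{thm:many}
Let $q\geq p\geq1$ and $c$ be integers, and let $n$ be sufficiently large. If $p=1$, $c\geq t_3$ and $c>t_4$, then $f(n)=\phi_1$. If $p\geq2$ and $c\geq\max\{4(p+q),2pq\}$, then
\[f(n)=\begin{cases}
\phi_1+j&\text{if $n$ is good},\\
\phi_1+j-1&\text{if $n$ is not good and $r>0$},\\
\phi_2&\text{if $n$ is not good and $r=0$}.
\end{cases}\]
\end{theorem}

\begin{proof}
Since $t_3,t_4\leq2K$, in both cases $c$ is in range IV and $c>t_4$, so $0<\theta<1$. The optimal points are $(\xi,\eta)n+O(1)$.

If $p=1$, then $W=c\mu$ and $\ell=\mu n$. By Theorem~\ref{thm:min}(b) and its proof, every color of an extremal collection has $w_i=\ell$ and at most $x_iy_i-z_i\leq\phi(x_i,y_i)\leq\phi_1$ edges. An optimal point has the form $(n-\nu\tau,\mu\tau)$. It is realized in all colors by the canonical collection with $\alpha=\mu\tau$, $\gamma=n-\alpha$ and $\alpha_i=Q\tau/g$. From now on let $p\geq2$.

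The constructions use vertices that give up some colors in exchange for fixed neighbors, a device that appears in \cite{GGPP24} for $S_{0,q}$. Split the vertex set into sets $A$ and $C$ of sizes $\alpha$ and $\gamma$. A vertex $v\in A$ has $I(v)=[c]$, \emph{owns} a set $O(v)$ of $Q-s_v$ colors, and sends edges in all colors to $s_v$ other vertices of $A$. A vertex $v\in C$ has $O(v)=[c]$, owns a set $I(v)$ of $P-s_v$ colors, and receives edges in all colors from $s_v$ other vertices of $C$. Add all canonical edges. There is no rainbow $S_{p,q}$, and since $z_i=x_i+y_i-n$,
\begin{equation}\label{eq:count}
e(G_i)=\phi(x_i,y_i)+\sum_{v\text{ not owning }i}s_v.
\end{equation}

Call $v$ \emph{special} if $s_v>0$. Prescribe $O(1)$ special vertices together with the colors they own, and let $a$ and $b$ be the sums of $s_v$ over $A$ and over $C$. We claim that integer points $(x_i,y_i)=(\xi,\eta)n+O(1)$ can then be realized, provided that
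\begin{equation}\label{eq:realize}
\sum_i w_i=Wn-\mu a-\nu b\qquad\text{and}\qquad\sum_i x_i\equiv cn-a\pmod{c-Q}.
\end{equation}
Indeed, the congruence gives integers $\alpha=\theta n+O(1)$ and $\gamma=n-\alpha$ with $\sum_i x_i=Q\alpha+c\gamma-a$. The equation then gives $\sum_i y_i=c\alpha+P\gamma-b$. Color $i$ has to be owned by $x_i-\gamma=Q\alpha/c+O(1)$ vertices of $A$ and by $y_i-\alpha=P\gamma/c+O(1)$ vertices of $C$. As $0<P\leq Q<c$, we can subtract the contributions of the special vertices and deal the rest cyclically.

Since $W=\mu c+\nu P$, the equation in \eqref{eq:realize} already implies the congruence modulo $\nu$. Moving one point to the next integer point of its line changes $\sum_i x_i$ by $\nu$, and $c-Q=g\nu$. So at most $g-1$ such steps, all in a direction of our choice, make the congruence hold.

Suppose that $n$ is good. Give $\rho$ colors the value $w_i=\ell+1$ and place the others at optimal points. If $\rho>0$, fix the congruence by moving one of these $\rho$ points, and if $\rho=0$, use (ii). By (i), the special vertices can be chosen to own only colors among these $\rho$. These colors have $\phi_1+\Omega(n)$ edges, and by \eqref{eq:count} the others have $\phi_1+j$ edges.

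Suppose that $n$ is not good. If $r=0$, use no special vertices. Place all colors at an optimal point that has a neighbor of value $\phi_2$, and move at most $g-1<c$ of them to that neighbor. This gives $f(n)\geq\phi_2$. If $r>0$, then $j\geq1$, as otherwise $a=b=0$ would show that $n$ is good. We obtain $f(n)\geq\phi_1+j-1$ as follows.

If $p<q$, then $g\leq q-p$, so $\nu\geq(2pq-Q)/(q-p)\geq P$. Repeat the construction for good $n$ with $a=0$, $b=j-1$ and all special vertices having $s_v=1$. This is possible because now $\rho\geq\nu\geq P$.

If $p=q$, then $\mu=\nu=1$ and $j=r$. Take $a=0$, $b=r$ and $w_i=\ell$ for all $i$. Use $\lfloor r/P\rfloor$ special vertices with $s_v=P$, and fewer than $P$ special vertices with $s_v=1$ that own pairwise disjoint sets. The sum in \eqref{eq:count} is at least $r-1$ for every color, and equals $r$ for at least $c-P^2\geq c/2$ colors. If $\ell$ is odd, there are two adjacent optimal points, and each color may use either. If $\ell$ is even, each color whose sum equals $r$ may move one step in either direction from the optimal point, which lowers $\phi$ by one. In both cases $\sum_i x_i$ can take $c+1$ consecutive values, so \eqref{eq:realize} can be satisfied.

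\medskip
For the upper bound, take an extremal collection. Suppose that $v$ is not the center of a rainbow $S_{0,q}$. As in \cite{GGPP24}, apply K\"onig's theorem to the bipartite graph between colors and outneighbors of $v$. After adding colors to the cover if necessary, we get a set $O(v)$ of $Q-s_v$ colors and a set of $s_v$ vertices that together cover all edges leaving $v$. Put $v$ in $A$ and set $I(v)=[c]$. Among the remaining vertices, put those that are not centers of a rainbow $S_{p,0}$ in $C$, and treat them symmetrically. Define $a$, $b$ and the owned colors as above.

Let $d$ be the number of vertices outside $A\cup C$. For them keep the sets $O(v)$ and $I(v)$ from the proof of Theorem~\ref{thm:min}. Such a vertex is the center of a rainbow $S_{0,q}$, which would extend greedily to a rainbow $S_{p,q}$ if $|I(v)|\geq k$. Hence $|I(v)|\leq K$, and likewise $|O(v)|\leq K$. Its weight therefore falls short of $W$ by at least $\mu(c-2K)\geq\nu(2K+1)$.

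Every pair $(O(v),I(v))$ contains the pair used in the proof of Theorem~\ref{thm:min}, because a color of degree at least $k$ must belong to the cover. So $w_i\geq\ell$ for all $i$ by \eqref{eq:level}. Summing the weights gives
\[\mu a+\nu b+\nu(2K+1)d\leq r.\]
In each color, the number of noncanonical edges is thus at most $a+b+2Kd\leq j-d$. As $r<c$, some color has $w_i=\ell$. Using $z_i\geq x_i+y_i-n$, every such color satisfies
\[e(G_i)\leq\phi(x_i,y_i)+j-d\leq\phi_1+j.\]

Suppose that $f(n)=\phi_1+j$. Then $d=0$ and $a+b=j$, and every color with $w_i=\ell$ lies at an optimal point and is owned by no special vertex. Since $\sum_i(w_i-\ell)=r-\mu a-\nu b=\rho$, a special vertex owns at most $\rho$ colors, which gives (i). Also $\sum_i x_i=Q|A|+c|C|-a$, which gives (ii). So if $n$ is not good, then $f(n)\leq\phi_1+j-1$.

Finally, if $r=0$, then $a=b=d=0$, all $w_i$ equal $\ell$, and $\sum_i x_i\equiv cn\pmod{c-Q}$. If $n$ is not good, one of the points $(x_i,y_i)$ is not optimal, and $f(n)\leq\phi_2$.
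\end{proof}

As an example, take $p=q=2$, $c\geq16$, and a large $n=cm+r$ with $0\leq r<c$. Theorem~\ref{thm:many} gives
\[f(n)=\left\lfloor\frac{(n+m)^2}{4}\right\rfloor-m+r-\delta,\]
where $\delta=1$ if $n-m$ is even and the remainder of $(n-m)/2$ modulo $c-1$ exceeds $r$, and $\delta=0$ otherwise.

\end{document}
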